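# The graphical Lasso without irrepresentability: optimal in Kullback–Leibler loss, inconsistent in norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the graphical Lasso for a $p\times p$ precision matrix with bounded spectrum and at most $d$ non-zero off-diagonal entries per row. No irrepresentability condition is imposed, and both $p$ and the number of edges may be much larger than the sample size $n$. If $n\ge Cd^2\log(ep/d)$, the estimator attains the minimax rate $(pd/n)\log(ep/d)$ in Kullback–Leibler loss, and a Slope version does so without knowing $d$. For the Lasso with our tuning, this sample size is also necessary. In the Frobenius and spectral norms the answer is negative. We construct well-conditioned models with $d=n^{o(1)}$ and $p$ polynomial in $n$ in which standard tuning produces an eigenvalue of size $p/n^{1+o(1)}$, and no tuning is consistent in spectral norm. Capping the eigenvalues restores the optimal Frobenius rate, and the failure does not occur on graphs of polynomial growth.

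## 1. Introduction

A basic question about an estimator in routine use is whether it is as accurate as the problem allows, under assumptions no stronger than those its competitors need. For sparse Gaussian graphical models, the routine estimator is the $\ell_1$-penalized maximum likelihood estimator, or graphical Lasso [21, 1, 6]. Suppose that the precision matrix has bounded spectrum and that its graph has maximal degree $d$. Node-by-node regression then has spectral error of order $d\sqrt{\log(p)/n}$ once $d^2\log p$ is small compared with $n$ [19]; see [4] for the minimax theory.

For the graphical Lasso, the fast rates known to us come from three kinds of argument. The first is a local expansion of the likelihood [17, 9, 8]. It needs the *total* number of edges to be small compared with $n/\log p$, which excludes even a path on $n$ vertices. The second allows many edges but assumes irrepresentability [15], a condition that already fails in a simple model with four vertices [14]. The third changes the estimator by adding a spectral constraint [11]. The failures reported in [7] concern nearly singular models. To our knowledge, it has remained open whether the ordinary graphical Lasso is rate optimal, or even consistent in norm, for sparse well-conditioned models with many edges.

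We settle this question, and the answer depends on the loss. In Kullback–Leibler loss, the graphical Lasso attains the minimax rate $(pd/n)\log(ep/d)$ when $n\ge Cd^2\log(ep/d)$. In the Frobenius and spectral norms it can diverge, although $d=n^{o(1)}$.

The sharp upper bound uses the idea of Bellec, Lecué and Tsybakov [2] for sparse regression. The penalty has to dominate only the *sorted* noise, and the confidence level is paid for separately, through concentration. We apply this to each row of the sample covariance matrix. The union bound over the rows then costs nothing, and the noise left above the penalty level is a sparse matrix of small spectral norm. Convex conjugacy for the log-determinant absorbs this matrix without any localization of the estimator.

We also obtain the following.

- A version with a Slope penalty [3] on each row attains the minimax rate adaptively in $d$. Both estimators satisfy an oracle inequality for precision matrices that are not sparse.
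- The graphical Lasso needs $n\gtrsim d^2$, whatever the tuning, when $p\ge 2n$. The statistical problem has no such restriction.
- On graphs of polynomial growth, the spectral error is $O(\sqrt{\log(p)/n})$ without irrepresentability.

## 2. Statement of the problem and organization of the paper

Let $X_1,\dots,X_n$ be independent $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^p$, $p\ge2$. Set $\Theta=\Sigma^{-1}$ and $\hat\Sigma=n^{-1}\sum_tX_tX_t^T$. The graph of $\Theta$ joins $i\ne j$ when $\Theta_{ij}\neq0$. For $M\ge1$ and $1\le d\le p-1$, let $\mathcal G(d,M)$ be the class of precision matrices with eigenvalues in $[1/M,M]$ whose graph has all degrees at most $d$.

Let $u_1^\sharp\ge u_2^\sharp\ge\cdots$ be the sorted absolute values of a vector $u$. Given weights $\lambda_1\ge\dots\ge\lambda_{p-1}>0$, put $|u|_*=\sum_j\lambda_ju_j^\sharp$ and

$$\hat\Theta=\operatorname*{argmin}_{\Omega\succ0}\ \big\{\operatorname{tr}(\hat\Sigma\Omega)-\log\det\Omega+\operatorname{pen}(\Omega)\big\},\qquad \operatorname{pen}(\Omega)=\sum_{i=1}^p|\Omega_{i,-i}|_*. \tag{2.1}$$

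Here $\Omega_{i,-i}$ is row $i$ without its diagonal entry. Constant weights $\lambda_j=\lambda$ give the graphical Lasso. The weights $\lambda_j=A\ell_j$, where

$$\ell_j=\sqrt{\log(ep/j)/n},$$

give what we call the graphical Slope. A variant that sorts all entries together was proposed in [16].

Our losses are

$$K(\Theta,\Omega)=\operatorname{tr}(\Theta^{-1}\Omega)-\log\det(\Theta^{-1}\Omega)-p,\qquad J(\Theta,\Omega)=K(\Theta,\Omega)+K(\Omega,\Theta).$$

Thus $K$ is twice the Kullback–Leibler divergence of $\mathcal N(0,\Theta^{-1})$ from $\mathcal N(0,\Omega^{-1})$. The symmetrized loss $J$ was used for a sign-constrained likelihood estimator in [18].

Section 3 treats the universal tuning parameter. Sections 4 and 5 give matching upper and lower bounds. Section 6 concerns the required sample size, and Section 7 the Frobenius and spectral norms. Most proofs are in the Appendix.

### Notation and preliminaries

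We write $\|\cdot\|$ for the spectral norm, $|\cdot|_F$ for the Frobenius norm, $|\cdot|_q$ for entrywise norms and $\langle\cdot,\cdot\rangle$ for the trace inner product. The $i$th column of $\Omega$ is $\Omega_i$. The set $S$ is the support of $\Theta$, diagonal included, and $s=|S|-p$. Put

$$G=\hat\Sigma-\Sigma,\qquad \hat W=\hat\Theta^{-1},\qquad E=\hat W-\Sigma,\qquad \Delta=\hat\Theta-\Theta .$$

Then

$$\Delta=-\Theta E\hat\Theta,\qquad J(\Theta,\hat\Theta)=-\langle E,\Delta\rangle=\operatorname{tr}(\Sigma\Delta\hat W\Delta). \tag{2.2}$$

The minimizer in (2.1) exists and is unique almost surely. Indeed, the objective is strictly convex. For small $t>0$, it dominates $\langle(1-t)\hat\Sigma+t\operatorname{diag}\hat\Sigma,\Omega\rangle-\log\det\Omega$, which has compact level sets.

The graphical Lasso is characterized by

$$\hat W=\hat\Sigma+\lambda\hat Z,\qquad \hat Z_{ii}=0,\qquad |\hat Z|_\infty\le1,\qquad \hat Z_{ij}\hat\Theta_{ij}=|\hat\Theta_{ij}|\ \ (i\ne j). \tag{2.3}$$

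In particular, if $\lambda\ge2|G|_\infty$, then for all $i,j$

$$E_{ij}\Delta_{ij}\ge\tfrac\lambda2|\Delta_{ij}|-2\lambda|\Delta_{ij}|\,I\{(i,j)\in S\}. \tag{2.4}$$

Part (i) of the next lemma is the Fenchel–Young inequality for the log-determinant. It is proved, with the other parts, in Appendix A.

**Lemma 2.1.** *Let $\Theta,\Omega\succ0$, $\|\Theta\|\le M$ and $K=K(\Theta,\Omega)$.*

*(i) If $H$ is symmetric and $\|H\|\le1/(2M)$, then $\langle H,\Omega-\Theta\rangle\le K+M^2|H|_F^2$.*

*(ii) $|\Omega-\Theta|_F\le2M(\sqrt K+K)$.*

*(iii) Let $\Omega^{[M]}$ be $\Omega$ with its eigenvalues capped at $M$. Then $|\Omega^{[M]}-\Theta|_F^2\le4M^2K$.*

## 3. The number of edges need not be tied to the sample size

The classical result on the graphical Lasso without irrepresentability is the following.

**Proposition 3.1** ([17]). *Let $\Theta$ have eigenvalues in $[1/M,M]$, and let $\lambda$ be a sufficiently large constant multiple of $\sqrt{\log(p)/n}$. If $(p+s)\log(p)/n\to0$, then $|\Delta|_F^2=O_P((p+s)\log(p)/n)$.*

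The growth condition keeps $\hat\Theta$ in a Frobenius ball on which the likelihood is strongly convex. Lemma 2.1 makes this unnecessary. Let $\varrho$ be the spectral radius of the adjacency matrix of the graph, so that $\varrho\le\min(d,\sqrt s)$.

**Proposition 3.2.** *If $\|\Theta\|\le M$ and $2|G|_\infty\le\lambda\le1/(8M(1+\varrho))$, then the graphical Lasso satisfies*

$$J(\Theta,\hat\Theta)+\lambda|\Delta|_1\le16M^2\lambda^2(p+s).$$

*Proof.* Let $H_{ij}=2\lambda\operatorname{sign}(\Delta_{ij})$ on $S$ and $H_{ij}=0$ elsewhere. Then $\|H\|\le2\lambda(1+\varrho)\le1/(4M)$ and $|H|_F^2\le4\lambda^2(p+s)$. By (2.2), (2.4) and Lemma 2.1(i) applied to $2H$,

$$J+\tfrac\lambda2|\Delta|_1\le\langle H,\Delta\rangle\le\tfrac12J+8M^2\lambda^2(p+s).\qquad\square$$

Together with Lemma 2.1(ii), this contains Proposition 3.1. For bounded degrees it only needs $\log(p)/n$ to be small. However, the constraint $\lambda\ge2|G|_\infty$ leads to the factor $\log p$, both in the rate and in the sample size. We now replace it by the optimal factor.

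## 4. Optimal rates for the graphical Lasso and Slope estimators

The argument has a probabilistic part and a deterministic part. Write $|u|_{(j)}=(\sum_{k\le j}(u_k^\sharp)^2)^{1/2}$.

**Theorem 4.1.** *Let $\|\Sigma\|\le M$, $1\le d\le p-1$ and $n\ge32d\log(ep/d)$. With probability at least $1-(d/(ep))^d$,*

$$|G_i|_{(j)}\le10M\sqrt j\,\ell_j\qquad\text{for all } 1\le i\le p\text{ and } d\le j\le p. \tag{4.1}$$

This is a row-wise analogue of [2, Theorem 4.1], proved in Appendix B. For $d=1$ it gives $|G|_\infty\le10M\ell_1$, which verifies the noise condition of Proposition 3.2. For larger $d$, a few entries in each row may exceed the level $10M\ell_d$. Penalties below the universal level were used for node-by-node regression in [19].

**Theorem 4.2.** *Let $\Theta$ have eigenvalues in $[1/M,M]$; it need not be sparse. Let $\lambda_j\ge14M\ell_{j\vee d}$ for all $j$, and put $\Lambda^2=\sum_{j\le d}\lambda_j^2$. Assume that $6M\sqrt d\,\Lambda\le\varepsilon<1$. On the event (4.1),*

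$$(1-\varepsilon)K(\Theta,\hat\Theta)+K(\hat\Theta,\Theta_0)\le(1+\varepsilon)K(\Theta,\Theta_0)+\frac{18M^2}{\varepsilon}\,p\Lambda^2$$

*for every $\Theta_0\succ0$ whose graph has all degrees at most $d$.*

The proof is in Appendix C. The weights $\lambda_j=A\ell_d$ and $\lambda_j=A\ell_j$ both satisfy $\Lambda^2\le2A^2d\ell_d^2$, because $d!\ge(d/e)^d$. Taking $\Theta_0=\Theta$ and $\varepsilon=1/2$ gives our main upper bound.

**Corollary 4.3.** *Let $\Theta\in\mathcal G(d,M)$, $A\ge14M$ and*

$$n\ge288A^2M^2d^2\log(ep/d). \tag{4.2}$$

*Let $\hat\Theta$ be either the graphical Lasso with $\lambda=A\ell_d$ or the graphical Slope with $\lambda_j=A\ell_j$. With probability at least $1-(d/(ep))^d$,*

$$J(\Theta,\hat\Theta)\le144A^2M^2\,\frac{pd\log(ep/d)}n,\qquad |\hat\Theta^{[M]}-\Theta|_F^2\le576A^2M^4\,\frac{pd\log(ep/d)}n .$$

The Slope weights do not involve $d$, so that estimator adapts to the degree.

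**Remark 4.4.** Suppose that the constraint $\|\Omega\|\le M$ is added to (2.1), as in [11]. Inequality (C.2) below still holds with $\Theta_0=\Theta$, and gives $J\le3\sqrt p\,\Lambda|\Delta|_F$. Now (2.2) gives $J\ge|\Delta|_F^2/M^2$, and hence $J\le9M^2p\Lambda^2$. The constrained estimator therefore has the rate of Corollary 4.3 as soon as $n\ge32d\log(ep/d)$.

## 5. Minimax lower bound

Lower bounds with the factor $\log p$ are given in [4]. The next one has the factor $\log(ep/d)$ and holds for all $d\le p/2$.

**Theorem 5.1.** *There is an absolute constant $c>0$ such that, for $1\le d\le p/2$ and $n\ge d^2\log(ep/d)$,*

$$\inf_{\tilde\Theta}\ \sup_{\Theta\in\mathcal G(d,2)}\mathbb P_\Theta\Big(K(\Theta,\tilde\Theta)\ge c\,\frac{pd\log(ep/d)}n\Big)\ge\frac17,$$

*where the infimum is over all positive definite estimators. The same holds for the loss $|\tilde\Theta-\Theta|_F^2$ and arbitrary estimators.*

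The proof is in Appendix D. Thus both bounds of Corollary 4.3 are optimal up to constants.

## 6. The condition on the sample size

In this section and the next, $\hat\Theta$ is the graphical Lasso.

**Theorem 6.1.** *Let $64\le d\le p-1$. There is $\Theta\in\mathcal G(d,2)$ such that, with probability at least $1-e^{-n/8}$,*

$$K(\Theta,\hat\Theta)\ge\frac{cp}{\sqrt d}\qquad\text{and}\qquad|\hat\Theta-\Theta|_F^2\ge cp$$

*for all $\lambda\ge64/d$, where $c>0$ is an absolute constant. If $p\ge2n$ and $d\ge384\sqrt n$, this holds for all $\lambda>0$.*

The proof is in Appendix E. The tuning $\lambda=A\ell_d$ satisfies $\lambda\ge64/d$ whenever $n\le(A/64)^2d^2\log(ep/d)$. When $n$ is of this order, Remark 4.4 shows that the rate $p/d$ is attainable, whereas the graphical Lasso has loss at least of order $p/\sqrt d$. So (4.2) cannot be weakened by more than a constant factor.

## 7. Frobenius and spectral norms

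The loss $K$ grows only linearly in the large eigenvalues of $\hat\Theta$. This is the source of the term $K$ next to $\sqrt K$ in Lemma 2.1(ii). We show that the graphical Lasso does produce such eigenvalues.

### 7.1. Inconsistency

**Theorem 7.1.** *Fix $b>1$ and let $p=\lfloor n^b\rfloor$. There are constants $M,C,c>0$, depending only on $b$, with the following property. Put $\omega_n=\exp(C\sqrt{\log n})$. For all large $n$ there is $\Theta\in\mathcal G(d,M)$ with $d\le\omega_n$ such that, with probability tending to one:*

*(i) $\|\hat\Theta-\Theta\|\ge p/(n\omega_n)$ for all $\lambda$ with $\frac M4\sqrt{\log(p/n)/n}\le\lambda\le1/\omega_n$;*

*(ii) $\|\hat\Theta-\Theta\|\ge c$ for all $\lambda>0$.*

The range in (i) contains the tuning of Corollary 4.3 and the universal one. With either choice, the estimator has the optimal Kullback–Leibler rate in this model, yet

$$p^{-1}|\hat\Theta-\Theta|_F^2\ge p\,n^{-2-o(1)}.$$

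This is polynomially larger than the optimal rate $n^{-1+o(1)}$ for every $b>1$, and it diverges for $b>2$. The bound of Proposition 3.1 is therefore false without its growth condition. The exponent in (i) is exact for these tunings, since Corollary 4.3 and Lemma 2.1(ii) give $|\Delta|_F\le p\,n^{-1+o(1)}$. Part (ii) covers every data-driven or oracle choice of $\lambda$.

The graph, constructed in Appendix F, is a tree of blocks. The penalty bias created at a leaf travels towards the root, and (2.3) clips it at every step. The couplings are centered but skewed, so clipping creates a non-zero mean that the next step passes on. As a result, $p^{1-o(1)}$ vertices acquire false edges to the root with the same average sign. Positive definiteness then forces a large eigenvalue.

### 7.2. Graphs of slow growth

The construction needs rapidly growing neighborhoods. Let $d_i$ be the degree of $i$, let $\operatorname{dist}$ be the graph distance, and put

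$$V=\max_o\sum_i(d_i+1)\,e^{-\operatorname{dist}(o,i)/M}.$$

**Theorem 7.2.** *Let $\Theta\in\mathcal G(d,M)$ and $2|G|_\infty\le\lambda\le1/(220M^3(d+1))$. Then*

$$\|\Delta\|\le\max_i|\Delta_i|_1\le256M^4\lambda V.$$

The proof is in Appendix G. If balls of radius $r\ge1$ contain at most $C_0r^{a}$ vertices, then $V$ is bounded in terms of $C_0,a,M$. This covers lattices of fixed dimension and banded matrices of fixed bandwidth. For these models, $\lambda=20M\ell_1$ gives $\|\Delta\|=O_P(\sqrt{\log(p)/n})$ and $|\Delta|_F^2=O_P(p\log(p)/n)$ whenever $p\to\infty$ and $\log p=o(n)$.

We do not know whether the degree in Theorem 7.1 can be taken bounded.

## Appendix A. Proof of Lemma 2.1

(i) The matrix $Y=\Theta^{1/2}H\Theta^{1/2}$ has $\|Y\|\le1/2$, so $\Theta^{-1}-H\succ0$. Minimizing over $\Omega$ shows that

$$\langle\Theta^{-1}-H,\Omega\rangle-\log\det\Omega\ge p+\log\det(\Theta^{-1}-H).$$

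Since $\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, we get

$$K-\langle H,\Omega\rangle\ge\log\det(I-Y)\ge-\langle H,\Theta\rangle-|Y|_F^2.$$

Finally, $|Y|_F\le M|H|_F$.

(ii) Apply (i) to $H=t(\Omega-\Theta)/|\Omega-\Theta|_F$ with $t=\min(\sqrt K,1/2)/M$.

(iii) Put $F=\Omega^{[M]}-\Theta$, so that $\|F\|\le M$. Capping is the Frobenius projection onto the convex set $\{X:X\preceq MI\}$, which contains $\Theta$. Hence $|F|_F^2\le\langle F,\Omega-\Theta\rangle$. Apply (i) to $H=F/(2M^2)$. $\square$

## Appendix B. Bound on the stochastic error

*Proof of Theorem 4.1.* Put $h_j=j\log(ep/j)$. This is increasing on $[1,p]$, so $pe^{-h_d}\le1/e$.

Fix $i$ and write $X_t=(X_{ti}/\Sigma_{ii})\Sigma_i+Y_t$, where $Y_t$ is independent of $X_{ti}$ and has covariance $\preceq MI$. Then

$$G_i=(\hat\Sigma_{ii}/\Sigma_{ii}-1)\Sigma_i+\zeta,\qquad\zeta=n^{-1}\sum_tX_{ti}Y_t.$$

We have $\mathbb P(|\chi_n^2-n|>2\sqrt{nx}+2x)\le2e^{-x}$ by [10]. Take $x=2h_d$ and use $n\ge32h_d$. Outside an event of probability $2pe^{-2h_d}$,

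$$|\hat\Sigma_{ii}/\Sigma_{ii}-1|\le3.6\sqrt{h_d/n}<1\qquad\text{for all } i.$$

The first term of $G_i$ then has Euclidean norm at most $3.6M\sqrt{h_d/n}$.

Condition on $(X_{ti})_{t\le n}$, with $\hat\Sigma_{ii}\le2M$. Then $\zeta$ is centered Gaussian with covariance $\preceq\sigma^2I$, where $\sigma^2=2M^2/n$. As in [2, Appendix E], convexity gives

$$\mathbb E\exp\Big(\frac{3|\zeta|_{(j)}^2}{8j\sigma^2}\Big)\le\frac1j\sum_{k=1}^p\mathbb E\exp\Big(\frac{3\zeta_k^2}{8\sigma^2}\Big)\le\frac{2p}j .$$

Thus $\mathbb E|\zeta|_{(j)}\le\sigma\sqrt{8h_j/3}$. The norm $|\cdot|_{(j)}$ is 1-Lipschitz. By Gaussian concentration, with probability at least $1-e^{-4h_j}$,

$$|\zeta|_{(j)}\le\sigma\sqrt{8h_j/3}+\sigma\sqrt{8h_j}\le6.4M\sqrt{h_j/n}.$$

A union bound over $i$ and $j\ge d$ gives (4.1). The total failure probability is at most $2pe^{-2h_d}+p^2e^{-4h_d}\le e^{-h_d}$. $\square$## Appendix C. Proof of Theorem 4.2

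Put $U=\hat\Theta-\Theta_0$. By the definition of $K$ and the first-order condition for (2.1),

$$K(\Theta,\hat\Theta)+K(\hat\Theta,\Theta_0)-K(\Theta,\Theta_0)=\langle\Sigma-\hat W,U\rangle\le-\langle G,U\rangle+\operatorname{pen}(\Theta_0)-\operatorname{pen}(\hat\Theta). \tag{C.1}$$

*Splitting the noise.* Let $R$ be the symmetric matrix that keeps the diagonal of $G$ and the entries with $|G_{ij}|>10M\ell_d$, and is zero elsewhere. By (4.1), each row of $R$ has at most $d$ non-zero entries and Euclidean norm at most $10M\sqrt d\,\ell_d\le\Lambda$. Each row $g$ of $G-R$ satisfies $g_j^\sharp\le10M\ell_{j\vee d}$.

*One row.* Fix $i$. Let $\beta,\hat\beta,u,g$ be the off-diagonal parts of row $i$ of $\Theta_0,\hat\Theta,U,G-R$, and let $k\le d$ be the size of the support of $\beta$. Order the coordinates by a permutation $\phi$: first the support of $\beta$ by decreasing $|\beta|$, then the rest by decreasing $|u|$.

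We have $|\hat\beta|_*\ge\sum_j\lambda_j|\hat\beta_{\phi(j)}|$. Hence, as in [2, Lemma A.1],

$$|\beta|_*-|\hat\beta|_*\le\sum_{j\le k}\lambda_j|u_{\phi(j)}|-\sum_{j>k}\lambda_j|u_{\phi(j)}|.$$

The rearrangement inequality gives

$$|g^Tu|\le10M\ell_d\sum_{j\le k}|u_{\phi(j)}|+10M\sum_{j>k}\ell_{(j-k)\vee d}\,|u_{\phi(j)}|.$$

Since $j\vee d\le2((j-k)\vee d)$, we have $\ell_{(j-k)\vee d}\le\sqrt{1+\log2}\;\ell_{j\vee d}\le1.4\,\ell_{j\vee d}$. Therefore

$$-g^Tu+|\beta|_*-|\hat\beta|_*\le2\sum_{j\le k}\lambda_j|u_{\phi(j)}|.$$

*Summing over rows.* Define $Z$ by $Z_{i,\phi(j)}=\lambda_j\operatorname{sign}(u_{\phi(j)})$ for $j\le k$, with all other entries zero. The right side of (C.1) is at most $\langle H,U\rangle$, where $H=Z+Z^T-R$.

Both $Z$ and $R$ have rows of norm at most $\Lambda$ and at most $d$ non-zero entries per column. Any such matrix $F$ satisfies

$$|Fv|_2^2\le\Lambda^2\sum_i\sum_{j:F_{ij}\ne0}v_j^2\le d\Lambda^2|v|_2^2 .$$

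We have thus shown that

$$K(\Theta,\hat\Theta)+K(\hat\Theta,\Theta_0)\le K(\Theta,\Theta_0)+\langle H,U\rangle,\qquad\|H\|\le3\sqrt d\,\Lambda,\qquad|H|_F\le3\sqrt p\,\Lambda. \tag{C.2}$$

By assumption $\|H/\varepsilon\|\le1/(2M)$. Apply Lemma 2.1(i) to $(H/\varepsilon,\hat\Theta)$ and to $(-H/\varepsilon,\Theta_0)$, and add:

$$\langle H,U\rangle\le\varepsilon K(\Theta,\hat\Theta)+\varepsilon K(\Theta,\Theta_0)+2M^2|H|_F^2/\varepsilon.\qquad\square$$

## Appendix D. Proof of Theorem 5.1

Put $r=\lfloor p/(2d)\rfloor$ and $L=d^2r\ge pd/4$. Consider the matrices $F$ formed by a $d\times d$ array of signed permutation matrices of order $r$. Each has $L$ non-zero entries, with $d$ in every row and column.

Draw $F$ uniformly. In one block, $k$ prescribed signed entries all occur with probability at most

$$2^{-k}\frac{(r-k)!}{r!}\le2^{-k}(r!)^{-k/r}\le(2\sqrt r)^{-k}.$$

Also $\binom L{\lceil0.9L\rceil}\le e^{0.33L}$. So $F$ shares at least $0.9L$ non-zero entries with a fixed matrix of the family with probability at most

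$$e^{0.33L}(2\sqrt r)^{-0.9L}\le\exp\big(-\tfrac L4\log(er)\big).$$

Greedy selection gives $N_0\ge\exp(\frac L4\log(er))$ matrices with $L/10\le|F-F'|_F^2\le4L$ for every distinct pair.

Let $a^2=\log(er)/(128n)$ and

$$\Theta_F=I+a\begin{pmatrix}0&F\\F^T&0\end{pmatrix},$$

with the second term padded by zeros. Since $ad\le1/2$, we have $\Theta_F\in\mathcal G(d,2)$. By the identity for $J$ in (2.2), the Kullback–Leibler divergence between two of the sample laws is at most

$$2n|\Theta_F-\Theta_{F'}|_F^2\le16na^2L\le\tfrac12\log N_0.$$

Next, apply Lemma 2.1(i) at $\Theta_F$ with $H=(\Theta_{F'}-\Theta_F)/16$, and at $\Theta_{F'}$ with $-H$. Adding gives, for every $\Omega\succ0$,

$$K(\Theta_F,\Omega)+K(\Theta_{F'},\Omega)\ge|\Theta_F-\Theta_{F'}|_F^2/32\ge a^2L/160 .$$

So the events $\{K(\Theta_F,\tilde\Theta)<a^2L/320\}$ are disjoint. The same is true with the squared Frobenius loss.

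We use Birgé's lemma [12, Corollary 2.18]. It states that if $N_0\ge2$ laws $P_i$ have pairwise divergences at most $\bar K$ and the events $A_i$ are disjoint, then

$$\min_iP_i(A_i)\le\max\{2e/(2e+1),\ \bar K/\log N_0\}.$$

Here the right side is below $6/7$. It remains to note that $\log(er)\ge\log(ep/d)/(1+\log4)$. $\square$

## Appendix E. Proof of Theorem 6.1

Both negative results use the following matrix. For $m=4^k$ and $x,y\in\mathbb F_4^k$, put

$$B_{xy}=1-4I\{x\cdot y=0\}. \tag{E.1}$$

Let $\chi$ be a non-trivial additive character of $\mathbb F_4$. Then $B_{xy}=-\sum_{t\ne0}\chi(t\,x\cdot y)$. So $B$ is symmetric and is a sum of three Hadamard matrices, whence $\|B\|\le3\sqrt m$. In each column $y\neq0$, three quarters of the entries equal $1$ and one quarter equal $-3$. Such a column has mean $0$, while its signs have mean $1/2$.

Let $m$ be the largest power of $4$ not exceeding $d$, so $m\ge64$. Put $q=\lfloor p/m\rfloor\ge p/(2m)$. Let $\Theta$ have $q$ diagonal blocks equal to $I-B/(6\sqrt m)$, completed by the identity. Its eigenvalues lie in $[1/2,3/2]$.

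*Case $\lambda\ge64/d$.* Here $\lambda\ge16/m$. The sum of the entries of $\hat\Sigma$ within the $q$ blocks has the law of $v\chi^2_{nq}/n$ with $v\le2m$. So it is at most $4mq$ with probability at least $1-e^{-n/8}$.

Let $N_-$ count the negative entries of $\hat\Theta$ within the blocks. The entries of $\hat W\succ0$ within the blocks have a positive sum, so (2.3) gives

$$0<4mq+\lambda(qm^2-2N_-).$$

Hence $N_-\le5qm^2/8$. On the other hand, at least $q(\frac34m^2-\frac74m)$ off-diagonal entries of $\Theta$ equal $-1/(6\sqrt m)$. So there is a symmetric set of $w\ge qm^2/16$ positions within the blocks at which $\Delta_{ij}\ge1/(6\sqrt m)$. This gives $|\Delta|_F^2\ge qm/576$.

Let $H$ equal $1/(6m)$ on this set and $0$ elsewhere, so that $\|H\|\le1/6$. Lemma 2.1(i) with $M=2$ gives

$$K(\Theta,\hat\Theta)\ge\frac w{36m^{3/2}}-\frac w{9m^2}\ge\frac{q\sqrt m}{1152}.$$

*Case $\lambda<64/d\le1/(6\sqrt n)$, with $p\ge2n$.* Take $\lfloor p/(2n)\rfloor$ disjoint groups of $2n$ indices. On each group, $\hat\Sigma$ has a kernel of dimension at least $n$. Let $\Pi$ be the block-diagonal orthogonal projection onto $n$ such dimensions in each group.

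Its rank is $\rho\ge p/4$, and $|\Pi|_1\le2\sqrt n\,\rho$ by Cauchy–Schwarz. By (2.3), $\langle\Pi,\hat W\rangle\le\lambda|\Pi|_1\le\rho/3$. Since $\rho^2\le\langle\Pi,\hat W\rangle\langle\Pi,\hat\Theta\rangle$, we get $\langle\Pi,\Delta\rangle\ge3\rho/2$. Hence $|\Delta|_F^2\ge9\rho/4$. Lemma 2.1(i) with $H=\Pi/8$ gives $K(\Theta,\hat\Theta)\ge\rho/8$. $\square$

## Appendix F. Proof of Theorem 7.1

### F.1. A tree of blocks

Fix $m=4^k\ge4$ and $T\ge2$. Put $\kappa=400^2$ and $m_t=\kappa^{T-t}m$. Take a rooted tree with levels $1,\dots,T$, with the root at level $T$. Every node above level $1$ has $m-1$ children, indexed by $y\in\mathbb F_4^k\setminus\{0\}$. There are $N=(m-1)^{T-1}$ leaves.

Replace each node at level $t$ by a block of $m_t$ vertices. Give each vertex $u$ a label $x(u)\in\mathbb F_4^k$, so that all labels occur equally often in each block. For each leaf block, add one more vertex, called its *observer*.

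Define a symmetric matrix $\Gamma$ with the following non-zero entries, where $B$ is given by (E.1).

- If $u$ is in a block at level $t+1$ and $v$ is in its child $y$, then $\Gamma_{uv}=B_{x(u),y}/(15\sqrt{m_tm_{t+1}})$.
- If $i$ is an observer and $v$ is in its leaf block, then $\Gamma_{iv}=-\theta$, where $\theta=10^{-3}/m_1$.

The submatrix joining a block to all its children has norm at most $\|B\|/(15\sqrt m)\le1/5$. These submatrices have disjoint row sets and disjoint column sets. Hence $\|\Gamma\|\le2/5+10^{-3}\le1/2$.

Put $\Theta=I-\Gamma$. Its eigenvalues lie in $[1/2,3/2]$. Its graph has at most $3Nm_1$ vertices and degrees at most $2mm_1$, so $|S|\le9Nmm_1^2$.

**Proposition F.1.** *Let $D_0=2\cdot10^6\,mm_1^2$. If $200|G|_\infty\le\lambda\le1/D_0$, then the graphical Lasso in this model satisfies $\|\hat\Theta\|\ge\lambda^2mN/64$.*

*Proof.* Proposition 3.2 applies with $M=2$ and gives $|\Delta|_1\le64\lambda|S|$. So there is a set $\mathcal O$ of at least $N/2$ observers with

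$$|\Delta_i|_1\le128\lambda|S|/N\le10^{-3}.$$

Fix $i\in\mathcal O$ and let $e_i$ be the coordinate vector. Then $|\hat\Theta_i-e_i|_1\le2\cdot10^{-3}$.

*Step 1: an exact equation for row $i$.* Put $z=E\hat\Theta_i/\lambda$. By (2.2),

$$\hat\Theta_i=\Theta_i-\lambda(z-\Gamma z). \tag{F.1}$$

We have $\lambda z=\lambda\hat Z_i+G_i+E(\hat\Theta_i-e_i)$ and $|E|_\infty\le2\lambda$. So $z=\hat Z_i+\eta$ with $|\eta|_\infty\le0.01$. In particular $|z|_\infty\le1.01$.

For $j\ne i$, condition (2.3) says that $\hat Z_{ij}$ is the projection of $\hat Z_{ij}+\hat\Theta_{ij}/\lambda$ onto $[-1,1]$. Combining this with (F.1), we find that $z_j$ is the projection of

$$f_j=\Theta_{ij}/\lambda+(\Gamma z)_j$$

onto $[\eta_j-1,\eta_j+1]$. This interval contains $0$. Therefore

$$|z_j|\le|f_j|,\qquad\text{and}\qquad|z_j-\operatorname{sign}f_j|\le0.01\ \text{ if }\ |f_j|\ge2. \tag{F.2}$$

*Step 2: the side branches.* Let $\mathcal B_1,\dots,\mathcal B_T$ be the blocks on the path from the leaf of $i$ to the root, and put $\mathcal B_{T+1}=\emptyset$. For $t\ge2$, let $O_t$ consist of all vertices, observers included, in the subtrees of the children of $\mathcal B_t$ other than $\mathcal B_{t-1}$.

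All neighbors of $O_t$ lie in $O_t\cup\mathcal B_t$, and $\Theta_{ij}=0$ for $j\in O_t$. By (F.2),

$$|z_{O_t}|_2\le\tfrac12\big(|z_{O_t}|_2+|z_{\mathcal B_t}|_2\big).$$

Hence $|z_{O_t}|_2\le1.01\sqrt{m_t}$. The same bound holds trivially for $O_1=\{i\}$.

*Step 3: propagation along the path.* Let $\mu_t$ be the average of $z$ on $\mathcal B_t$. We show by induction that $\mu_t\ge1/4$.

On $\mathcal B_t$ write $f=f^0+\nu$, where $\nu$ is the contribution to $\Gamma z$ of the coordinates in $O_t\cup\mathcal B_{t+1}$. By Step 2,

$$|\nu|_2\le\tfrac12\cdot1.01\sqrt{2m_t}\le\sqrt{m_t}.$$

For $t=1$, we have $f_u^0=\theta/\lambda\ge6$. For $t\ge2$, let $y$ be the index of the child $\mathcal B_{t-1}$. Then

$$f_u^0=\frac{\sqrt\kappa}{15}\,\mu_{t-1}B_{x(u),y},$$

so $|f^0_u|\ge6$ by the induction hypothesis. In both cases, the signs of $f^0$ have average at least $1/2$.

At most $m_t/16$ coordinates have $|\nu_u|>4$. On all the others, (F.2) gives $|z_u-\operatorname{sign}f_u^0|\le0.01$. Thus $\mu_t\ge1/2-0.01-2/16\ge1/4$.

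*Step 4: the root.* Let $\mathbf 1_T$ be the indicator of the root block. The columns $y\ne0$ of $B$ sum to zero, so $\mathbf 1_T^T\Gamma=0$. Also $\mathbf 1_T^T\Theta_i=0$. By (F.1),

$$\mathbf 1_T^T\hat\Theta_i=-\lambda m\mu_T\le-\lambda m/4\qquad\text{for every } i\in\mathcal O .$$

Moreover $\mathbf 1_{\mathcal O}^T\hat\Theta\mathbf 1_{\mathcal O}\le\sum_{i\in\mathcal O}|\hat\Theta_i|_1\le2|\mathcal O|$. The Cauchy–Schwarz inequality for $\hat\Theta\succ0$ now gives

$$(\lambda m|\mathcal O|/4)^2\le(\mathbf 1_T^T\hat\Theta\mathbf 1_T)(\mathbf 1_{\mathcal O}^T\hat\Theta\mathbf 1_{\mathcal O})\le2m|\mathcal O|\,\|\hat\Theta\|.$$

Since $|\mathcal O|\ge N/2$, the claim follows. $\square$

### F.2. Completion of the proof

Let $m$ be the power of $4$ in $[e^{\sqrt{\log n}},4e^{\sqrt{\log n}})$, and let $T$ be the largest integer with $3Nm_1\le p/4$. For large $n$ we have $2\le T\le1+2b\sqrt{\log n}$. Thus $m_1$ and $D_0$ are $\exp(O(\sqrt{\log n}))$. By maximality of $T$,

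$$mN\ge p/(12\kappa m_1). \tag{F.3}$$

Let $\Theta$ be block diagonal with three parts:

1. the model of Section F.1;
2. the matrix $I-\mathbf 1\mathbf 1^T/(2q)$ of order $q=2D_0$, whose inverse is $I+\mathbf 1\mathbf 1^T/q$;
3. the matrix $I/M$ on the remaining coordinates, of which there are at least $p/2$.

For $M\ge2$ and $C$ large, $\Theta\in\mathcal G(d,M)$ with $d\le\omega_n$, and $D_0\le\omega_n$. Put $\lambda_0=\frac M4\sqrt{\log(p/n)/n}$.

By Bernstein's inequality there is an absolute $C_0$ such that, with probability tending to one,

$$|G_{ij}|\le C_0\sqrt{\Sigma_{ii}\Sigma_{jj}\log(p)/n}\qquad\text{for all } i,j.$$

Choose $M$ large, depending only on $b$. Then $|G_{ij}|\le\lambda_0/200$ whenever $i$ belongs to one of the first two parts. For $\lambda\ge\lambda_0$, all entries of $\hat\Sigma$ between different parts are thus at most $\lambda$ in absolute value. By (2.3), $\hat\Theta$ is then the direct sum of the three separate estimators; this is the screening rule of [20, 13].

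*Case $\lambda_0\le\lambda\le1/D_0$.* Apply Proposition F.1 to the first part and use (F.3). For $C$ and $n$ large,

$$\|\Delta\|\ge\lambda_0^2mN/64-3/2\ge p/(n\omega_n).$$

This proves (i), and also (ii) in this range.

*Case $\lambda>1/D_0$.* On the second part, the off-diagonal entries satisfy $|\hat\Sigma_{ij}|\le1/q+\lambda/200\le\lambda$. So $\hat\Theta$ is diagonal there. Removing the diagonal of a matrix at most doubles its spectral norm. Hence $\|\Delta\|\ge(q-1)/(4q)\ge1/8$.

*Case $\lambda<\lambda_0$.* Fix $i$ in the third part and condition on $(X_{ti})_{t\le n}$. With probability tending to one, $\hat\Sigma_{ii}\ge M/2$. The other entries $\hat\Sigma_{ij}$ of that part are then independent centered Gaussians with variance at least $M^2/(2n)$.

For large $n$, each exceeds $2\lambda_0$ in absolute value with probability at least

$$\mathbb P\big(|\mathcal N(0,1)|>\sqrt{\log(p/n)/2}\big)\ge\sqrt{n/p}.$$

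Since $\sqrt{pn}/n\to\infty$, at least $n$ of them do so with probability tending to one. By (2.3), $\|\hat W\|\ge\sqrt n\,\lambda_0$ for all $\lambda<\lambda_0$, and this bound tends to infinity. The smallest eigenvalue of $\hat\Theta$ therefore tends to $0$, while that of $\Theta$ is at least $1/M$. Hence $\|\Delta\|\ge1/(2M)$ for large $n$. $\square$

## Appendix G. Proof of Theorem 7.2

We use exponential weights in the manner of Combes and Thomas [5]. Fix a vertex $o$. Put $r_i=\operatorname{dist}(o,i)$, $w_i=e^{-r_i/M}$ and $D=\operatorname{diag}(w)$. Let

$$Q=\Delta\hat W\Delta\succeq0,\qquad\bar q=\sum_iw_iQ_{ii},\qquad S_i=\{j:(i,j)\in S\}.$$

Since $E\Delta=-\Sigma Q$, multiplying (2.4) by $w_i$ and summing over $i,j$ gives

$$\operatorname{tr}(D\Sigma Q)+\tfrac\lambda2|\Delta_o|_1\le2\lambda\sum_iw_i\sum_{j\in S_i}|\Delta_{ij}|. \tag{G.1}$$

*The left side.* Both $\Sigma$ and $D$ split over connected components, and $D$ vanishes outside the component of $o$. So we may work on that component.

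Write $\Theta=\Theta^0+\Theta^++\Theta^-$ according to whether $r_i-r_j$ equals $0$, $1$ or $-1$. Each term is a direct sum of submatrices of $\Theta$, so it has norm at most $M$. With $\alpha=1/(2M)$,

$$F:=D^{1/2}\Theta D^{-1/2}=\Theta^0+e^{-\alpha}\Theta^++e^{\alpha}\Theta^- .$$

Thus $\|F\|\le4M$. The symmetric part of $F$ is $\Theta+(\cosh\alpha-1)(\Theta^++\Theta^-)\succeq I/(2M)$. It follows that the symmetric part of $F^{-1}$ is $\succeq I/(32M^3)$. As $D\Sigma=D^{1/2}F^{-1}D^{1/2}$, we obtain

$$\operatorname{tr}(D\Sigma Q)\ge\bar q/(32M^3).$$

*The right side.* We have $\hat\Theta=Q+2\Theta-\Theta\hat W\Theta\preceq Q+2\Theta$. Let $u$ be the sign vector of $\Delta_i$ on $S_i$, extended by zero. By Cauchy–Schwarz,

$$\sum_{j\in S_i}|\Delta_{ij}|\le\sqrt{Q_{ii}\,u^T\hat\Theta u}\le\sqrt{2M(d_i+1)Q_{ii}}+\Big((d+1)Q_{ii}\sum_{j\in S_i}Q_{jj}\Big)^{1/2}.$$

Also $w_i\le e\,w_j$ for $j\in S_i$. A second use of Cauchy–Schwarz bounds the right side of (G.1) by

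$$2\lambda\sqrt{2MV\bar q}+2\sqrt e\,\lambda(d+1)\bar q .$$

By the assumption on $\lambda$, the second term is at most $\bar q/(64M^3)$. The first is at most $\bar q/(64M^3)+128M^4\lambda^2V$. Therefore $|\Delta_o|_1\le256M^4\lambda V$. Finally, the spectral norm of a symmetric matrix is at most the largest $\ell_1$ norm of its columns. $\square$
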